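# A short proof of the structure theorem for Spohn varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portakal and Sturmfels showed that the Spohn variety of a generic $d_1\times\dots\times d_n$ game is irreducible of codimension $\sum d_i-n$ and degree $\prod d_i$. They also showed that it is rational, except for $2\times2$ games, where it is an elliptic curve. We derive the results for all formats other than $2\times 2$ from one count of linear equations, based on the inequality $\sum d_i<\prod d_i$. The format $2\times2$ is settled by one example computed by hand. The proof uses no determinantal ideals, no Bertini or generic transversality theorem, and no computer algebra.

## 1. The theorem

Fix $n\ge2$ players with $d_1,\dots,d_n\ge2$ pure strategies; these bounds are implicit in [PS]. A *cell* is an element $s$ of $[d_1]\times\dots\times[d_n]$. The *slice* $(i,k)$ is the set of cells with $s_i=k$. There are
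$$N=d_1\cdots d_n\ \text{ cells}\qquad\text{and}\qquad m=d_1+\dots+d_n\ \text{ slices}.$$
The identity $ab-a-b=(a-1)(b-1)-1$ and induction show that $m<N$ unless the format is $2\times2$.

A game is an array of payoffs $X=(X^{(i)}_s)\in\mathbb C^{nN}$. *Generic* means outside a proper Zariski closed subset. Since $\mathbb R^{nN}$ is Zariski dense, statements about generic games also hold for generic real games.

For a tensor $p=(p_s)$, put
$$u_{ik}(p)=\sum_{s:\,s_i=k}p_s,\qquad v_{ik}(p)=\sum_{s:\,s_i=k}X^{(i)}_sp_s,\qquad \sigma(p)=\sum_s p_s .$$
Let $M_i(p)$ be the $d_i\times2$ matrix with rows $(u_{ik}(p),v_{ik}(p))$. The *Spohn variety* is
$$V_X=\{p\in\mathbb P^{N-1}:\ \operatorname{rank}M_i(p)\le1\text{ for all }i\}.$$
For a real game, its positive points are the totally mixed dependency equilibria. The *payoff map* $\pi:V_X\dashrightarrow(\mathbb P^1)^n$ has coordinates
$$\pi_i(p)=\frac{1}{\sigma(p)}\sum_s X^{(i)}_sp_s .$$

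**Theorem** (Portakal–Sturmfels [PS, Theorems 6 and 8], numbered 3.2 and 3.4 in the journal). *Let $X$ be generic.*

* **(a)** *$V_X$ is irreducible, of codimension $d_1+\dots+d_n-n$ and degree $d_1\cdots d_n$.*
* **(b)** *If the format is not $2\times2$, then $V_X$ is rational. More precisely, $V_X$ is birational to $\mathbb P^{N-m-1}\times(\mathbb P^1)^n$, and $\pi$ is represented by a map onto $(\mathbb P^1)^n$ with linear fibres.*
* **(c)** *If the format is $2\times2$, then $V_X$ is an elliptic curve.*
* **(d)** *For real $X$, generic or not, the positive rank one tensors in $V_X$ are exactly the totally mixed Nash equilibria.*

## 2. Previous proofs and what is new

The simplest earlier proof that I know is the original one. It has three parts.

1. For (a), Eisenbud's theorem on 1-generic matrices shows that the minors of each $M_i$ generate a prime ideal of codimension $d_i-1$. The degree formula for determinantal rings gives degree $d_i$. The $n$ resulting varieties are then intersected, and Bézout's theorem is applied.
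2. For (b), a second argument parametrizes $V_X$ by the kernels of the *Konstanz matrix*, recalled below. It needs the irreducibility from (a).
3. For (c), $V_X$ is identified birationally with a curve of bidegree $(2,2)$. Smoothness is supported by computing a discriminant with a factor of 587 terms [PS, §4].

The printed argument is brief, but it gives no details for three points: that the $n$ varieties meet transversally, that their intersection is irreducible, and that the Konstanz matrix generically has full rank. The first two do not follow formally from genericity, because the varieties do not move freely. For every $X$ they all contain the linear space $\{u_{ik}=0\text{ for all }i,k\}$, whose codimension $m-n+1$ is only one more than the claimed codimension of $V_X$.

Portakal and Windisch [PW] use the theorem as an input. Bouyer, Portakal and Sendra-Arranz [BPS] determine the dimension of the more general Spohn conditional independence varieties, using an analysis of base loci and Bertini's theorem. For cluster graphs they also prove irreducibility and compute the degree. For the complete graph, their variety is by definition $V_X$ with any components in the hyperplanes $p_s=0$ and $\sigma=0$ removed. Part (a) includes the assertion that there are no such components.

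**What is new** is the Lemma in §3, an elementary bound on the loci where the Konstanz matrix loses rank. It makes the first part of the original proof unnecessary. Irreducibility, dimension, rationality and degree are all read off from the Konstanz matrix, and none of the three points above is assumed. The discriminant in the third part is replaced by the polynomial $z^4+14z^2+1$.

The Konstanz matrix, the parametrization by its kernels and the argument for (d) come from [PS]. Deducing irreducibility from bounds on rank loci is the geometric form of a known criterion for a symmetric algebra to be a domain [Hu, SV]; we prove what we need directly. Inequality (1) below is the usual double count for verifying Hall's marriage condition.

We use only the following textbook facts.

* **Dimension** [Sh, Ch. 1, §6]. In an irreducible variety of dimension $e$, every component of a set locally defined by $m$ equations has dimension at least $e-m$. If all nonempty fibres of a morphism have dimension $r$, then the dimension of the source is $r$ plus that of the image. If $Y$ is irreducible, the generic fibre of a morphism $Z\to Y$ has dimension at most $\dim Z-\dim Y$. A negative bound means that the set is empty.
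* **Bézout** [Fu, Ch. 8]. Let $h,t_1,\dots,t_n$ be the hyperplane classes of $\mathbb P^{N-1}\times(\mathbb P^1)^n$. Suppose hypersurfaces of classes $D_1,\dots,D_m$ meet in an irreducible set $W$, transversally at some point. If $W$ projects birationally onto $V\subset\mathbb P^{N-1}$, then $\deg V$ is the coefficient of $h^{N-1}t_1\cdots t_n$ in $h^{\dim W}D_1\cdots D_m$.
* **Two quadrics** [Ha, Exercise II.8.4]. Two quadrics in $\mathbb P^3$ that are everywhere transversal meet in a smooth irreducible curve of degree 4 and genus 1.

## 3. The count

In §3 and §4 the format is not $2\times2$, so $m<N$.

A matrix with two columns has rank at most one exactly when its kernel is nonzero. Hence $p\in V_X$ if and only if there is an $x\in(\mathbb P^1)^n=(\mathbb C\cup\{\infty\})^n$ with
$$v_{ik}(p)-x_i\,u_{ik}(p)=0\qquad\text{for every slice }(i,k).\tag{$*$}$$
For $x_i=\infty$ the equation is read as $u_{ik}(p)=0$. These equations are linear in $p$. Their $m\times N$ coefficient matrix is the Konstanz matrix $K(x)$. Put
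$$\Sigma_r=\{x\in(\mathbb P^1)^n:\ \operatorname{rank}K(x)=m-r\}.$$

**Lemma.** *For generic $X$ and every $r\ge1$, we have $\dim\Sigma_r\le n-1-r$.*

*Proof.* First, if a nonempty set $A$ of slices covers exactly $c$ cells, then
$$|A|\le c\,m/N<c.\tag{1}$$
Indeed, let each slice $(i,k)\in A$ give weight $d_i/N$ to each of its $N/d_i$ cells. The total weight is $|A|$, and no cell receives more than $\sum_i d_i/N=m/N$.

Now consider triples $(X,x,\lambda)$, where $\lambda=(\lambda_{ik})\in\mathbb C^m$ is nonzero and $\lambda K(x)=0$. Sort them into finitely many types according to the sets
$$I=\{i: x_i=\infty\},\qquad A=\{(i,k): i\notin I,\ \lambda_{ik}\ne0\}.$$
Fix a type, and let $c$ be the number of cells covered by $A$. The condition $\lambda K(x)=0$ consists of one equation for each cell $s$:
$$\sum_{i\notin I}\lambda_{i,s_i}\,\bigl(X^{(i)}_s-x_i\bigr)+\sum_{i\in I}\lambda_{i,s_i}=0 .$$
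Different cells involve different payoffs. So for fixed $(x,\lambda)$, the covered cells impose $c$ independent affine-linear conditions on $X$. For an uncovered cell the equation reads
$$\sum_{i\in I}\lambda_{i,s_i}=0.\tag{2}$$
Let $T$ be the set of pairs $(x,\lambda)$ of our type that satisfy (2) for all uncovered cells. We claim that
$$\dim T<n+c.\tag{3}$$

If every cell is covered, then $\dim T\le n+m<n+N=n+c$.

Otherwise choose an uncovered cell $s$. For $i\in I$, it stays uncovered when $s_i$ is changed. So (2) forces $\lambda_{ik}$ to equal a number $\mu_i$ that does not depend on $k$. A point of $T$ is therefore given by the $|A|$ entries of $\lambda$ indexed by $A$, together with one number per player: $x_i$ for $i\notin I$, and $\mu_i$ for $i\in I$. Thus $\dim T\le n+|A|$. If $A\neq\emptyset$, then (1) gives (3). If $A=\emptyset$, then $I\ne\emptyset$ because $\lambda\neq0$, and the relation $\sum_{i\in I}\mu_i=0$ gives $\dim T<n$. This proves (3).

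The triples of each type therefore form a set of dimension at most
$$\dim T+nN-c\le nN+n-1.$$
Hence, for generic $X\in\mathbb C^{nN}$, the pairs $(x,\lambda)$ with $\lambda\ne0$ and $\lambda K(x)=0$ form a set of dimension at most $n-1$. This set has an $r$-dimensional fibre over each point of $\Sigma_r$. ∎

## 4. Proof of (a) and (b) outside the format $2\times2$

Let $X$ satisfy the conclusion of the Lemma. Let $W\subset\mathbb P^{N-1}\times(\mathbb P^1)^n$ be the set of solutions $(p,x)$ of $(*)$. It projects onto $V_X$. It also projects onto $(\mathbb P^1)^n$: the fibre over $x\in\Sigma_r$ is the linear space $\mathbb P(\ker K(x))$, of dimension $N-m-1+r\ge0$. Put $\delta=N-1+n-m$.

**Irreducibility.** By the Lemma, the open set $\Sigma_0$ is nonempty. By Cramer's rule, the part $W_0$ of $W$ over $\Sigma_0$ is a Zariski locally trivial $\mathbb P^{N-m-1}$-bundle. So $W_0$ is irreducible of dimension $\delta$, and it is birational to $\mathbb P^{N-m-1}\times(\mathbb P^1)^n$.

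For $r\geq1$, the part of $W$ over $\Sigma_r$ has dimension at most
$$(n-1-r)+(N-m-1+r)=\delta-1 .$$
Since $W$ is defined by $m$ equations, all its components have dimension at least $\delta$. So every component meets $W_0$, and $W=\overline{W_0}$ is irreducible. Its image $V_X$ is then irreducible too.

**Rationality and codimension.** Let $(p,x)\in W$ with $\sigma(p)\neq0$. Summing $(*)$ over $k$ shows that $x_i$ is finite and equals $\pi_i(p)$. Hence $W\to V_X$ is an isomorphism over the open set $V_X\cap\{\sigma\ne0\}$, with inverse $p\mapsto(p,\pi(p))$. This open set is nonempty: it contains the coordinate points, at which each $M_i$ has only one nonzero row.

So $V_X$ is birational to $W$, and $\pi$ is represented by the projection $W\to(\mathbb P^1)^n$. This proves (b). It also shows that $V_X$ has codimension $N-1-\delta=m-n$.

**Degree.** The equation $(*)$ for the slice $(i,k)$ defines a hypersurface of class $h+t_i$. These $m$ hypersurfaces are transversal along $W_0$, because their Jacobian with respect to $p$ is $K(x)$, which has rank $m$ there. By Bézout's theorem, $\deg V_X$ is the coefficient of $h^{N-1}t_1\cdots t_n$ in
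$$h^{\delta}\prod_{i=1}^n(h+t_i)^{d_i}.$$
This coefficient is $d_1\cdots d_n$. ∎

## 5. Proof of (a) and (c) for the format $2\times2$

Here $V_X\subset\mathbb P^3$ is cut out by the two quadrics $\det M_1$ and $\det M_2$. It suffices to show that they are everywhere transversal for generic $X$. The pairs $(X,p)$ at which both vanish with dependent gradients form a closed set. Its image in the space of games is closed, because $\mathbb P^3$ is projective. So one transversal example is enough.

Take
$$X^{(1)}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad X^{(2)}=\begin{pmatrix}1&2\\3&0\end{pmatrix}.$$
Then
$$\det M_1=p_{11}p_{21}-p_{12}p_{22},\qquad \det M_2=p_{11}p_{12}-p_{11}p_{22}-p_{12}p_{21}-3p_{21}p_{22}.$$
The first quadric is smooth. It is $\mathbb P^1\times\mathbb P^1$, parametrized in affine coordinates by $(p_{11}:p_{12}:p_{21}:p_{22})=(yz:y:1:z)$. On it, the second quadric cuts out the curve of bidegree $(2,2)$ with equation
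$$z\,y^2-(z^2+1)\,y-3z=0 .$$
The discriminant with respect to $y$ is the quartic $z^4+14z^2+1$, which has four distinct roots.

A singular point of the curve, finite or not, would give a multiple root of this binary quartic. Indeed, move the point to $(0,0)$ by projective changes of $y$ and of $z$, and write the equation as $\alpha(z)y^2+\beta(z)y+\gamma(z)$. Then $z\mid\beta$ and $z^2\mid\gamma$, so $z^2\mid\beta^2-4\alpha\gamma$. Hence the curve is smooth, and the two quadrics are transversal. ∎

## 6. Proof of (d)

Let $p=q^{(1)}\otimes\dots\otimes q^{(n)}$, where the $q^{(i)}$ are positive probability vectors. Row $k$ of $M_i(p)$ is $q^{(i)}_k\,(1,E_{ik})$, where
$$E_{ik}=\sum_{s:\,s_i=k}X^{(i)}_s\prod_{j\ne i}q^{(j)}_{s_j}$$
is the expected payoff to player $i$ from the pure strategy $k$. So $M_i(p)$ has rank one if and only if $E_{i1}=\dots=E_{id_i}$. Since $q^{(i)}$ is positive, this holds if and only if $q^{(i)}$ maximizes $q\mapsto\sum_kq_kE_{ik}$ over all probability vectors $q$. That condition, for all $i$, is the definition of a Nash equilibrium. ∎

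## 7. Two remarks

**The degree is also that of the ideal of minors.** On $\{\sigma\neq0\}$, put $g_{ik}=v_{ik}-\pi_iu_{ik}$. Then
$$\sigma g_{ik}=\sum_l(u_{il}v_{ik}-u_{ik}v_{il}),\qquad u_{il}v_{ik}-u_{ik}v_{il}=u_{il}g_{ik}-u_{ik}g_{il}.$$
So the minors and the $g_{ik}$ generate the same ideal there, and the isomorphism in §4 is one of schemes. Since $W_0$ is smooth, the scheme defined by the minors is generically reduced. It therefore also has degree $d_1\cdots d_n$.

**The Lemma is sharp.** At $x=(\infty,\dots,\infty)$, the relations among the rows of $K(x)$ are $\lambda_{ik}=\mu_i$ with $\sum_i\mu_i=0$. So this point lies in $\Sigma_{n-1}$, and the bound is attained for $r=n-1$.
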